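\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbf{M}}
\newcommand{\VarX}{\mathsf{x}}
\newcommand{\Ta}{\mathfrak{a}}
\newcommand{\Tb}{\mathfrak{b}}
\newcommand{\Tc}{\mathfrak{c}}
\newcommand{\Tr}{\mathfrak{r}}
\newcommand{\Ts}{\mathfrak{s}}
\newcommand{\Tt}{\mathfrak{t}}
\newcommand{\Step}{\Rightarrow}
\newcommand{\Leq}{\preccurlyeq}
\newcommand{\Poset}{\mathcal{P}}
\newcommand{\ML}{\mathrm{M}}
\newcommand{\Sym}{\mathcal{S}}

\title[The lattice property of the Mockingbird]
    {The combinator $\M$ and a short proof of its lattice property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    The Mockingbird is the basic combinator $\M$ with rewrite rule
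    $\M \VarX_1 \to \VarX_1 \VarX_1$. Giraudo proved that rewriting is a partial order on
    the terms on $\M$, and that each connected component of the rewrite graph is, loops
    aside, the Hasse diagram of a finite lattice. We give a short self-contained proof.
    Each nontrivial component is either the product of two earlier components, or a subset
    of $\{0, 1\} \times L \times L$, for an earlier component $L$, which is closed under
    joins and contains the least element. A single induction thus yields antisymmetry,
    finiteness, the existence of a least element, and the lattice property. The same
    description realizes the Mockingbird lattices as families of sets closed under
    intersection, and gives in a few lines the known recurrences for their numbers of
    elements, edges, and intervals.
\end{abstract}

\maketitle

\section*{Introduction}
In combinatory logic, which goes back to Sch\"onfinkel~\cite{Sch24} and Curry~\cite{Cur30},
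a computation is a sequence of local transformations of a binary tree, each one prescribed
by the rule of a basic combinator. One of the simplest rules is
\begin{equation*}
    \M \VarX_1 \to \VarX_1 \VarX_1,
\end{equation*}
which defines the Mockingbird of Smullyan~\cite{Smu85}. Write $\Tt \Leq \Tt'$ when the term
$\Tt$ can be turned into $\Tt'$ by applying this rule any number of times, and let
$\Poset(\Tt)$ be the set of all such $\Tt'$.

The order theoretic study of this relation is due to Giraudo. His main results, announced
in~\cite{Gir22a} and established in~\cite{Gir22b}, are that for terms on $\M$, with or
without variables,
\begin{enumerate}
    \item[\bf (a)] the relation $\Leq$ is a partial order;
    \item[\bf (b)] for every term $\Tt$, the poset $\Poset(\Tt)$ is a finite lattice;
    \item[\bf (c)] every connected component of the rewrite graph is, loops aside, the
    Hasse diagram of a finite lattice.
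\end{enumerate}
The proof in~\cite{Gir22b}, the only earlier one we know of, has four parts. Finiteness
comes from the invariance of the height and of the set of variables. Antisymmetry comes from
a lexicographically increasing statistic. The uniqueness of the minimal element of a
component comes from the confluence of the reversed rule. The lattice property is obtained
on auxiliary objects, the duplicative forests: one structural induction shows that two
recursive partial operations are well-defined and are their meet and join, and two more
show that a translation from terms to forests restricts to an isomorphism on $\Poset(\Tt)$.

We replace these four parts by one induction (Theorem~\ref{thm:lattice}). We encode $\M \Tb$
by the triple $(0, \Tb, \Tb)$ and any other application $\Ta \Tb$ by $(1, \Ta, \Tb)$.
Rewriting becomes the coordinatewise order. Along a component, the last two coordinates
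range over two components $A$ and $B$, and \emph{two components are either disjoint or
equal}. In the first case we obtain $A \times B$. In the second we obtain $A \times A$ with
a copy of its diagonal placed below it, and this set inherits its joins from
$\{0, 1\} \times A \times A$. No forests, statistic, confluence theorem, or formula for the
meet are needed. That the arcs are exactly the covering pairs is then read off the triples
(Proposition~\ref{prop:coverings}).

Our proof uses no result of~\cite{Gir22b}, but some of its ingredients have counterparts
there. Lemma~\ref{lem:order} is a compact form of Giraudo's recursive description of $\Leq$,
and the coordinatewise join unfolds into his recursive join of forests. What is new is to
place a whole component inside a product of lattices, so that the required properties are
inherited all at once. Proving a lattice property through a coordinatewise encoding is a
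classical method, used by Huang and Tamari~\cite{HT72} for the Tamari lattice. Reading
$\M \Tb$ as a node whose two children are one shared copy of $\Tb$ is the point of view of
term graph rewriting, where Ariola and Klop~\cite{AK96} showed that the term graphs
bisimilar to a given one form a complete lattice. Their theorem concerns a different poset
and is not used here.

Section~\ref{sec:terms} fixes the definitions. The whole proof of {\bf (a)}, {\bf (b)}, and
{\bf (c)} is in Section~\ref{sec:lattice}. Section~\ref{sec:consequences} draws some
consequences for the Mockingbird lattices.

\subsubsection*{General notations and conventions}
We write $\# S$ for the size of a finite set $S$ and $\epsilon$ for the empty word. The set
$\{0, 1\}$ is ordered by $0 < 1$. Products of posets are ordered coordinatewise, so that a
product of lattices is a lattice with coordinatewise joins. A finite poset with a least
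element in which any two elements have a join is a lattice: the meet of two elements is the
join of their common lower bounds.

\section{Terms and rewrite relations} \label{sec:terms}
A \emph{term} is either a \emph{leaf}, that is, the constant $\M$ or one of the variables
$\VarX_1, \VarX_2, \dots$, or the \emph{application} $\Ta \Tb$ of a term $\Ta$ to a term
$\Tb$. Its \emph{degree} is its number of internal nodes as a binary tree.

There is a \emph{step} $\Tt \Step \Tt'$ if $\Tt'$ is obtained from $\Tt$ by replacing one
occurrence of a subterm $\M \Tb$ by $\Tb \Tb$. The step is \emph{proper} if $\Tt \ne \Tt'$,
that is, if $\Tb \ne \M$. The \emph{rewrite graph} has the terms as vertices and the steps
as arcs. We denote by $\Leq$ the preorder and by $\equiv$ the equivalence relation generated
by $\Step$. The \emph{class} $[\Tt]$ of $\Tt$ for $\equiv$ is its connected component in the
rewrite graph. It contains $\Poset(\Tt) := \{\Tt' : \Tt \Leq \Tt'\}$.

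We use freely two immediate facts. First, since steps can be performed inside subterms,
$\Ta \Leq \Ta'$ and $\Tb \Leq \Tb'$ imply $\Ta \Tb \Leq \Ta' \Tb'$, and likewise for
$\equiv$. Second, both ends of a step are applications, so that each leaf is alone in its
class.

\section{The lattice property} \label{sec:lattice}
We describe the relation $\Leq$ and the classes by means of triples, and then deduce the
theorem.

\subsection{From terms to triples}
For any application, let
\begin{equation}
    \sigma(\Ta \Tb) :=
    \begin{cases}
        (0, \Tb, \Tb) & \text{if } \Ta = \M, \\
        (1, \Ta, \Tb) & \text{otherwise}.
    \end{cases}
\end{equation}
The map $\sigma$ is injective. The last two coordinates of $\sigma(\Tt)$ are the \emph{left}
and \emph{right halves} of $\Tt$. Both have a smaller degree than $\Tt$. Observe that
$\M \M$ is the only application with left half $\M$.

A step from an application takes place at the root, in the left subterm, or in the right
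subterm. Hence the proper steps $\Tt \Step \Tt'$ are the following, where $\Ta \Step \Ta'$
and $\Tb \Step \Tb'$ stand for proper steps:
\begin{equation} \label{equ:steps}
    \renewcommand{\arraystretch}{1.2}
    \begin{array}{c|ll|c|c}
        & \Tt \Step \Tt' & & \sigma(\Tt) & \sigma(\Tt') \\ \hline
        \text{(i)} & \M \Tb \Step \Tb \Tb & (\Tb \ne \M)
            & (0, \Tb, \Tb) & (1, \Tb, \Tb) \\
        \text{(ii)} & \Ta \Tb \Step \Ta' \Tb &
            & (1, \Ta, \Tb) & (1, \Ta', \Tb) \\
        \text{(iii)} & \Ta \Tb \Step \Ta \Tb' & (\Ta \ne \M)
            & (1, \Ta, \Tb) & (1, \Ta, \Tb') \\
        \text{(iv)} & \M \Tb \Step \M \Tb' &
            & (0, \Tb, \Tb) & (0, \Tb', \Tb')
    \end{array}
\end{equation}
In (ii), the terms $\Ta$ and $\Ta'$ differ from $\M$ because they are the ends of a step.
The table shows that steps preserve the class of each half. In particular, $\M \M$ is alone
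in its class.

\begin{Lemma} \label{lem:order}
    Let $\Tt$ and $\Tt'$ be applications with $\sigma(\Tt) = (e, \Ta, \Tb)$ and
    $\sigma(\Tt') = (e', \Ta', \Tb')$. Then $\Tt \Leq \Tt'$ if and only if $e \leq e'$,
    $\Ta \Leq \Ta'$, and $\Tb \Leq \Tb'$.
\end{Lemma}
\begin{proof}
    By~\eqref{equ:steps}, the three inequalities hold for one step, hence for any sequence
    of steps. Conversely, assume that they hold. If $e' = 0$, then $e = 0$ and
    $\Tt = \M \Tb \Leq \M \Tb' = \Tt'$. If $e' = 1$, then
    $\Tt \Leq \Ta \Tb \Leq \Ta' \Tb' = \Tt'$, where the first relation is an equality if
    $e = 1$ and a step at the root if $e = 0$.
\end{proof}

\begin{Lemma} \label{lem:classes}
    Let $\Tt \ne \M \M$ be an application, and let $A$ and $B$ be the classes of its left
    and right halves. Then
    \begin{equation} \label{equ:classes}
        \sigma([\Tt])
        = \bigl(\{1\} \times A \times B\bigr) \cup \{(0, \Ta, \Ta) : \Ta \in A \cap B\}.
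    \end{equation}
\end{Lemma}
\begin{proof}
    The inclusion $\subseteq$ holds because steps preserve the class of each half.
    Conversely, let $\Ta \in A$ and $\Tb \in B$. Since $\Tt$ is equivalent to the
    application of its left half to its right half, $\Tt \equiv \Ta \Tb$. Since
    $\Tt \ne \M \M$, the class $A$ is not $[\M] = \{\M\}$, so that $\Ta \ne \M$ and
    $\sigma(\Ta \Tb) = (1, \Ta, \Tb)$. If moreover $\Ta = \Tb$, then
    $\M \Ta \Step \Ta \Tb \equiv \Tt$ and $\sigma(\M \Ta) = (0, \Ta, \Ta)$.
\end{proof}

\subsection{Lattices and their Hasse diagrams}
For any poset $L$, consider the subposet
\begin{equation}
    L^+ := \bigl(\{1\} \times L \times L\bigr) \cup \{(0, a, a) : a \in L\}
\end{equation}
of $\{0, 1\} \times L \times L$.

\begin{Theorem} \label{thm:lattice}
    The relation $\Leq$ is a partial order and, for every term $\Tt$, both $[\Tt]$ and
    $\Poset(\Tt)$ are finite lattices.
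\end{Theorem}
\begin{proof}
    We show by induction on the degree of $\Tt$ that $([\Tt], \Leq)$ is a finite lattice,
    antisymmetry included. If $\Tt$ is a leaf or $\M \M$, its class is a singleton.
    Otherwise, the classes $A$ and $B$ of its halves are finite lattices by induction. Since
    $\sigma$ is injective, Lemmas~\ref{lem:order} and~\ref{lem:classes} show that
    $([\Tt], \Leq)$ is isomorphic to the subposet~\eqref{equ:classes} of the finite lattice
    $\{0, 1\} \times A \times B$.

    If $A \ne B$, these classes are disjoint and this subposet is the lattice
    $\{1\} \times A \times B$. If $A = B$, it is $A^+$. The set $A^+$ contains the least
    element of $\{0, 1\} \times A \times A$. It is also closed under joins, since the join
    of two of its triples either begins with $1$ or has the form
    \begin{equation}
        (0, \Ta, \Ta) \vee (0, \Tb, \Tb) = (0, \Ta \vee \Tb, \Ta \vee \Tb).
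    \end{equation}
    Hence $A^+$ is a finite lattice, and the induction is complete.

    Comparable terms lie in the same class, so $\Leq$ is a partial order on all terms.
    Finally, $\Poset(\Tt)$ is the interval of $[\Tt]$ between $\Tt$ and the greatest
    element, so it is a finite lattice.
\end{proof}

For instance, let $\Ta := \M (\M \M)$ and $\Tb := (\M \M)(\M \M)$. The class of $\Ta$ is the
chain $\Ta \Leq \Tb$. The class of $\M \Ta$ therefore consists of the six terms $\M \Ta$,
$\M \Tb$, $\Ta \Ta$, $\Ta \Tb$, $\Tb \Ta$, and $\Tb \Tb$. From
$(0, \Tb, \Tb) \vee (1, \Ta, \Tb) = (1, \Tb, \Tb)$ we get $\M \Tb \vee \Ta \Tb = \Tb \Tb$.
The coordinatewise meet $(0, \Ta, \Tb)$ of the same two triples encodes no term, which is
why the proof works with joins.

\begin{Proposition} \label{prop:coverings}
    A term $\Tt'$ covers a term $\Tt$ if and only if $\Tt \Step \Tt'$ is a proper step.
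    Hence, once its loops are removed, each connected component of the rewrite graph is the
    Hasse diagram of a finite lattice.
\end{Proposition}
\begin{proof}
    The proper steps generate the partial order $\Leq$, so every covering pair is a proper
    step. We prove the converse by induction on the degree of $\Tt$. Let $\Tt \Step \Tt'$ be
    proper and let $\Tt \Leq \Ts \Leq \Tt'$. By Lemma~\ref{lem:order}, $\sigma(\Ts)$ lies
    between $\sigma(\Tt)$ and $\sigma(\Tt')$. In cases (i), (ii), and (iii)
    of~\eqref{equ:steps}, these two triples differ in only one coordinate, where they form a
    covering pair (by induction in (ii) and (iii)). In case (iv), $\sigma(\Ts)$ begins with
    $0$, so it is $(0, \Tc, \Tc)$ with $\Tb \Leq \Tc \Leq \Tb'$, and $\Tc \in \{\Tb, \Tb'\}$
    by induction. In all cases $\sigma(\Ts)$ is $\sigma(\Tt)$ or $\sigma(\Tt')$, so that
    $\Ts \in \{\Tt, \Tt'\}$.
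\end{proof}

This completes the proof of {\bf (a)}, {\bf (b)}, and {\bf (c)}.

\section{Mockingbird lattices and enumerative properties} \label{sec:consequences}
We now apply the description above to the right combs, given by $\Tr_0 := \M$ and
$\Tr_{d + 1} := \M \Tr_d$. Following~\cite{Gir22b}, the \emph{Mockingbird lattice} of order
$d$ is $\ML(d) := \Poset(\Tr_d)$. The lattices $\ML(0)$ and $\ML(1)$ are singletons. For
$d \geq 1$, by Lemmas~\ref{lem:order} and~\ref{lem:classes}, $\sigma$ identifies
$\ML(d + 1)$ with the set of the triples of $[\Tr_d]^+$ lying above $(0, \Tr_d, \Tr_d)$.
Thus
\begin{equation} \label{equ:recursion}
    \ML(d + 1) \simeq \ML(d)^+.
\end{equation}

\subsection{A realization by sets of words}
A set $W$ of words on $\{0, 1\}$ is \emph{symmetric} if, for every $u \in W$ and every word
$v$, we have $u0v \in W$ if and only if $u1v \in W$. Let $\Sym_h$ be the family of the
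symmetric sets of words of length less than $h$, ordered by reverse inclusion.

\begin{Proposition} \label{prop:sets}
    For any $h \geq 0$, the lattice $\ML(h + 1)$ is isomorphic to $\Sym_h$, in which the
    join is the intersection.
\end{Proposition}
\begin{proof}
    Encode a set $W$ of words by $(e, W_0, W_1)$, where $W_i := \{v : iv \in W\}$ and $e$ is
    $0$ if $\epsilon \in W$ and $1$ otherwise. Then $W$ is symmetric if and only if $W_0$
    and $W_1$ are symmetric and, when $e = 0$, equal. Hence $\Sym_{h + 1} \simeq \Sym_h^+$.
    Since $\Sym_0 = \{\emptyset\}$, the isomorphism follows from~\eqref{equ:recursion}. The
    intersection of two symmetric sets is symmetric, so it is their join.
\end{proof}

\subsection{Elements, covering pairs, and intervals}
Let $n_d$ and $c_d$ be the numbers of elements and of covering pairs of $\ML(d)$. For
$k \geq 1$, let
\begin{equation}
    i_d^{(k)} := \sum_{\Tt \in \ML(d)} (\# \Poset(\Tt))^k,
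\end{equation}
so that $i_d^{(1)}$ is the number of intervals of $\ML(d)$. The following recurrences,
including the use of the parameter $k$, are due to Giraudo~\cite{Gir22b}, who derives them
from formal series on duplicative forests.

\begin{Proposition} \label{prop:enumeration}
    We have $n_1 = 1$, $c_1 = 0$, $i_1^{(k)} = 1$ and, for any $d, k \geq 1$,
    \begin{align}
        n_{d + 1} & = n_d + n_d^2, \\
        c_{d + 1} & = n_d + 2 n_d c_d + c_d, \\
        i_{d + 1}^{(k)} & = \bigl(i_d^{(k)}\bigr)^2
            + \sum_{j = 0}^k \binom{k}{j} \, i_d^{(k + j)}.
    \end{align}
\end{Proposition}
\begin{proof}
    The first relation follows from~\eqref{equ:recursion}. For the second, by
    Proposition~\ref{prop:coverings}, the four rows of~\eqref{equ:steps} contribute $n_d$,
    $n_d c_d$, $n_d c_d$, and $c_d$ covering pairs. For the third, let
    $\Ta, \Tb \in \ML(d)$, $p := \# \Poset(\Ta)$, and $q := \# \Poset(\Tb)$. In $\ML(d)^+$,
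    there are $p q$ triples greater than or equal to $(1, \Ta, \Tb)$, and $p + p^2$ greater
    than or equal to $(0, \Ta, \Ta)$. It remains to sum the $k$-th powers of these numbers
    and to expand $(p + p^2)^k$.
\end{proof}

For $d = 1, 2, 3, 4$, this gives $1, 2, 6, 42$ elements, $0, 1, 7, 97$ covering pairs, and
$1, 3, 17, 371$ intervals, in agreement with~\cite{Gir22b}.

\section*{Open questions and future work}
The proof rests on two features of the Mockingbird: no step produces a leaf, and a step at
the root leaves both halves unchanged. Giraudo~\cite{Gir22b} asks for a criterion deciding
whether a combinatory logic system has the lattice property, and we do not answer this
question. A first step would be to determine which basic combinators admit a finite list of
coordinates, made of smaller terms and of elements of finite chains, for which an analogue
of Lemma~\ref{lem:order} holds.

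\end{document}
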